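# A short construction of the KPZ line ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Corwin and Hammond: the narrow wedge solution of the KPZ equation is the top curve of a Brownian Gibbs line ensemble whose normalizing constant is controlled uniformly in time. The proof uses log-concavity and one Cameron–Martin identity. It needs no induction on the curve index, no monotone coupling, no stopping domains, and no one-point formula for the KPZ equation. It also gives an explicit tail bound for the normalizing constant.

## 1. Introduction

### 1.1 The theorem

A *line ensemble* is a finite or infinite sequence $L=(L_1,L_2,\dots)$ of random continuous functions on an interval. We use the topology of locally uniform convergence. All Brownian motions and bridges have diffusion parameter one.

Fix a continuous function $\mathbf H\ge0$, a set of indices $K=\{j,\dots,k\}$ and an interval $[a,b]$. Put
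$$W(L)=\exp\Big(-\sum_{i=j-1}^{k}\int_a^b \mathbf H\big(L_{i+1}(x)-L_i(x)\big)\,dx\Big),$$
omitting any term that involves a nonexistent curve. Let $L^*$ be obtained from $L$ by replacing the curves indexed by $K$, on $[a,b]$, with independent Brownian bridges having the same endpoints. Write $\mathbb E^*$ for the average over these bridges. The *normalizing constant* is
$$Z=\mathbb E^*W(L^*)\in(0,1].$$
Let $\mathcal F_{\rm ext}$ be generated by the values of $L$ outside $K\times(a,b)$. The ensemble has the *$\mathbf H$-Brownian Gibbs property* if, for all $K$, all $[a,b]$ and all bounded measurable $F$,
$$\mathbb E[F(L)\mid\mathcal F_{\rm ext}]=QF(L):=Z^{-1}\,\mathbb E^*\big[F(L^*)W(L^*)\big].\tag{1}$$
When $\mathbf H(x)=e^x$ we simply call the ensemble *Gibbs*.

Let $\mathcal Z$ solve the stochastic heat equation $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\xi\mathcal Z$ with $\mathcal Z(0,\cdot)=\delta_0$, where $\xi$ is space-time white noise. The narrow wedge solution of the KPZ equation is $\mathcal H^{\rm nw}=\log\mathcal Z$.

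**Theorem.** *For every $t>0$ there is a line ensemble $\mathcal H^t=(\mathcal H^t_n)_{n\in\mathbb N}$ on $\mathbb R$ with the following properties.*

1. *$\mathcal H^t_1$ has the law of $\mathcal H^{\rm nw}(t,\cdot)$.*
2. *$\mathcal H^t$ is Gibbs.*
3. *Let $Z^t_{a,b}$ be its normalizing constant for $K=\{1\}$ and $[a,b]$, and let $\rho=\max(b-a,1)$. For all $r\ge1$,*
$$\mathbb P\Big(-\log Z^t_{a,b}>400\big(\rho^3t^{-2}+r\big)\Big)\le 5e^{-r}.\tag{2}$$

This contains the main theorem of Corwin and Hammond [CH, Theorem 2.15]. Parts 1 and 2 are the same as theirs. Their third part concerns the scaled ensemble
$$\mathfrak H^t_n(x)=t^{-1/3}\big(\mathcal H^t_n(t^{2/3}x)+t/24\big),\qquad t\ge1 .$$
By Brownian scaling, $\mathfrak H^t$ has the Brownian Gibbs property with Hamiltonian $t^{2/3}e^{t^{1/3}x}$. Its normalizing constant for the top curve on $[a,b]$ is $\widetilde Z^t=Z^t_{t^{2/3}a,\,t^{2/3}b}$. For $t\ge 1$ and $\varepsilon\in(0,1)$, the bound (2) gives
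$$\mathbb P(\widetilde Z^t<\delta)\le\varepsilon,\qquad\text{where }\ \delta=(\varepsilon/5)^{400}\,e^{-400\max(b-a,1)^3}.\tag{3}$$
This is their third assertion, with an explicit $\delta$ that does not depend on $t$.

*Remark on normalization.* In [CH] the scaled Hamiltonian is printed as $e^{t^{1/3}x}$, without the Jacobian factor $t^{2/3}$. Later papers either restore this factor [GH, Proposition 2.6] or absorb it by adding $(n-1)t^{-1/3}\log t^{2/3}$ to the $n$th curve [W1, §1.4]. Both conventions give the same top curve and the same $\widetilde Z^t$. Simply dropping the factor increases the normalizing constant, so (3) also holds for the quantity as printed in [CH].

### 1.2 Previous work

The proof in [CH] has three inputs:

- O'Connell's description of the O'Connell–Yor polymer as a diffusion [O];
- convergence of the top curve of that diffusion to $\mathcal H^{\rm nw}$;
- one-point tightness as $t\to\infty$, obtained from the formula of Amir, Corwin and Quastel [ACQ].

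The main work is to control the lower curves. This is done in [CH, §§6–7] by a joint induction on three propositions, using monotone couplings, the strong Gibbs property and a delicate two-curve energy estimate.

Wu [W1] extended the resampling method to obtain tightness as $t\to\infty$ and quantitative bounds on normalizing constants for any fixed number of curves. For a fixed interval, that work bounds $\mathbb P(-\log\widetilde Z^t>r)$ by $Ce^{-cr^{3/4}}$ (see [W2, §1.4]), starting from one-point tail estimates for the KPZ equation. Dimitrov and Wu [DW] gave a general tightness criterion for discrete ensembles.

Nica [N] proved finite-dimensional convergence of all layers of the polymer to the multilayer stochastic heat equation of O'Connell and Warren [OW]. Lun and Warren [LW] proved that those layers are continuous and strictly positive. These two substantial results give another way to control the lower curves at fixed $t$, but they do not give (3). We use no multilayer convergence or positivity result. Dimitrov [D] showed that properties 1 and 2 determine the law of the ensemble.

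Two more recent ideas are close to ours.

- Wu [W3] observed that the O'Connell–Yor ensemble is a log-concave perturbation of Brownian motion. Using optimal transport, she deduced Brownian bounds on its centred increments. She also used such bounds to prove tightness at the edge of Dyson Brownian motion, where Brownian scaling controls the means and one-point convergence of every curve was already known. Lemma 1 below is a version of her bound, with a direct proof.
- Dauvergne and Syed [DS] used Gaussian integration by parts to show that the already constructed KPZ line ensemble satisfies $\mathbb E\exp(\mathcal H^t_{k+1}-\mathcal H^t_k)=k/t$. Lemma 3 below is an integrated form of that computation.

### 1.3 What is new

The contribution is the proof, together with the explicit bound (2). There are two new steps.

*Tightness without induction.* Log-concavity and Brownian scaling show that, up to an additive constant, the sum of the top $k$ curves stays close to the parabola $-kx^2/2t$. Shifting these $k$ curves by a tent function changes only their interaction with curve $k+1$. Shifting up bounds the gap between curves $k$ and $k+1$ from one side, and shifting down bounds it from the other. So each gap is controlled separately.

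*Uniformity in $t$ without the one-point formula.* The normalizing constant does not change when a constant is added to all curves, so one-point information should not be needed. Shifting the top curve by a trapezoid bounds $Z$ in terms of increments of the top curve alone. Log-concavity controls these increments uniformly in $t$.

## 2. Inputs

Let $B_1,\dots,B_N$ be independent Brownian motions. For $1\le k\le N$ and $s>0$, let $\Pi_k(s)$ be the set of $k$-tuples of disjoint up/right paths in $[0,s]\times\{1,\dots,N\}$, with the $i$th path running from $(0,i)$ to $(s,N-k+i)$. Identify a tuple $\pi$ with its $k(N-k)$ jump times, and let $d\pi$ be Lebesgue measure. Let $\mathcal E(\pi)$ be the sum of the Brownian increments along the paths. Since the paths are disjoint, $\mathcal E(\pi)$ is a centred Gaussian of variance $ks$.

Define $X=(X_1,\dots,X_N)$ by
$$X_1(s)+\dots+X_k(s)=\Phi_k(s):=\log\int_{\Pi_k(s)}e^{\mathcal E(\pi)}\,d\pi .$$
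These variables are integrable, because $|\mathcal E(\pi)|\le 2k\sum_i\max_{[0,s]}|B_i|$.

For fixed $t>0$, put $s_N=\sqrt{tN}$ and
$$L^N_n(x)=X_n(s_N+x)-\Big(\frac N{s_N}+\frac12\Big)x-c_N,\qquad S^N_k=L^N_1+\dots+L^N_k .$$
Here $c_N=N+\frac12s_N+\frac N2\log(t/N)$; its value plays no role below.

Besides standard probability theory, we use the following four facts. Facts (A) and (B) are the first two inputs of [CH].

**(A) O'Connell's theorem** [O, §2, Theorem 3.1 and §4]. The process $(X(s))_{s>0}$ is a diffusion in $\mathbb R^N$ with generator $\frac12\Delta+\nabla\log\psi\cdot\nabla$. The function $\psi$ is smooth and positive, and satisfies $\frac12\Delta\psi=V\psi$ with $V(x)=\sum_{i<N}e^{x_{i+1}-x_i}$. It is given by Givental's integral
$$\psi(x)=\int\exp\Big(-\sum_{1\le i\le m<N}\big(e^{z_{m,i}-z_{m+1,i}}+e^{z_{m+1,i+1}-z_{m,i}}\big)\Big)\prod_{1\le i\le m<N}dz_{m,i},\qquad z_{N,i}=x_i .$$

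**(B) Convergence of the top curve.** As $N\to\infty$, the finite-dimensional distributions of $L^N_1$ converge to those of $\mathcal H^{\rm nw}(t,\cdot)$. This single-path result is due to Moreno Flores, Quastel and Remenik. It is the case $d=1$ of [N, Corollary 1.7], and is proved by chaos expansion.

**(C) Shear invariance** [ACQ, Proposition 1.4]. The law of $\mathcal H^{\rm nw}(t,x)+x^2/2t$ does not depend on $x$. This needs no exact formula. It follows from the chaos series for $\mathcal Z$ and the invariance of white noise under $(s,y)\mapsto(s,y+sx/t)$.

**(D) Prékopa's theorem** [P]. If $f(x,y)$ is log-concave on $\mathbb R^m\times\mathbb R^n$, then $\int f(x,y)\,dy$ is log-concave in $x$. In particular, $\psi$ is log-concave.

We record a consequence of (A). Let $\mathcal F_\varepsilon=\sigma(X(s):s\le\varepsilon)$ and $0<\varepsilon<T$. Given $\mathcal F_\varepsilon$, the law of $X$ on $[\varepsilon,T]$ has density
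$$\Theta(\omega)=\frac{\psi(\omega(T))}{\psi(\omega(\varepsilon))}\exp\Big(-\int_\varepsilon^TV(\omega(s))\,ds\Big)\tag{4}$$
with respect to Brownian motion started from $X(\varepsilon)$. Indeed, Itô's formula and $\frac12\Delta\psi=V\psi$ identify (4) with the Girsanov density on paths that stay in a given ball. Both processes are continuous, so we may let the radius tend to infinity.

Now let $[a,b]\subset(\varepsilon,T)$. Under Brownian motion, the curves in $K\times(a,b)$ are independent bridges given $\mathcal F_{\rm ext}$. The density (4) is $W$, with $\mathbf H(x)=e^x$, times an $\mathcal F_{\rm ext}$-measurable factor. Since $\varepsilon$ and $T$ are arbitrary, $X$ is Gibbs. Translating time and subtracting the same affine function from every curve preserve this property. Hence **$L^N$ is Gibbs**.

## 3. Three lemmas

For a compactly supported step function $u$, the integral $\int u\,df$ denotes the corresponding finite linear combination of increments of $f$.

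Call an integrable random variable $Y$ *$\sigma^2$-sub-Gaussian* if $\mathbb Ee^{\lambda(Y-\mathbb EY)}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. In that case, for $r>0$,
$$\mathbb P\big(\pm(Y-\mathbb EY)>\sigma\sqrt{2r}\big)\le e^{-r},\qquad \mathbb E(Y-\mathbb EY)^4\le16\sigma^4.\tag{5}$$

**Lemma 1 (fluctuations).** *For every step function $u$ with compact support in $(-s_N,\infty)$, the variable $\int u\,dS^N_k$ is $\sigma^2$-sub-Gaussian with $\sigma^2=k\int u^2$.*

*Proof.* It suffices to treat $Y=\int u\,d\Phi_k$, with $u$ supported in some $[\varepsilon,T]\subset(0,\infty)$. Let $v(s)\in\mathbb R^N$ have its first $k$ coordinates equal to $\int_\varepsilon^su$ and its other coordinates zero. By (4) and the Cameron–Martin formula,
$$\Lambda(\lambda):=\log\mathbb E[e^{\lambda Y}\mid\mathcal F_\varepsilon]=\tfrac12\lambda^2\sigma^2+\log \mathbb E_{\rm BM}\,\Theta(\omega+\lambda v),$$
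where $\omega$ is Brownian motion started from $X(\varepsilon)$.

The last term is finite and concave in $\lambda$. To see this, replace the integral in (4) by a Riemann sum. Since $\psi$ is log-concave, $V$ is convex and $v(\varepsilon)=0$, the expectation becomes a finite-dimensional integral of a function that is jointly log-concave in $\lambda$ and the integration variables. So (D) applies. The Riemann sums can then be removed by dominated convergence, because $V\ge0$ and the concave function $\log\psi$ lies below an affine function.

Thus $\Lambda(\lambda)-\frac12\lambda^2\sigma^2$ lies below its tangent at $0$, which is $\lambda\,\mathbb E[Y\mid\mathcal F_\varepsilon]$. Therefore
$$\mathbb E\exp\big(\lambda(Y-\mathbb E[Y\mid\mathcal F_\varepsilon])\big)\le e^{\lambda^2\sigma^2/2}.$$
The $\sigma$-field $\mathcal F_\varepsilon$ is contained in the one generated by $B_1,\dots,B_N$ on $[0,\varepsilon]$. By backward martingale convergence and Blumenthal's zero-one law, $\mathbb E[Y\mid\mathcal F_\varepsilon]\to\mathbb EY$ almost surely along a sequence $\varepsilon\downarrow0$. Fatou's lemma finishes the proof. ∎

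**Lemma 2 (means).** *Fix $k$ and $t$. As $N\to\infty$, locally uniformly in $x$,*
$$\mathbb E\big[S^N_k(x)-S^N_k(0)\big]=-\frac{kx^2}{2t}+\eta_N(x)+o(1),$$
*where $\eta_N(0)=0$ and $\eta_N$ is $\frac k2$-Lipschitz.*

*Proof.* By Brownian scaling,
$$\mathbb E\Phi_k(s)=k(N-k)\log s+f(s),\qquad f(s)=\mathbb E\log\int_{\Pi_k(1)}e^{\sqrt s\,\mathcal E(\pi)}\,d\pi .$$
For $s'>s$, the field $\sqrt{s'}\,\mathcal E$ has the law of $\sqrt s\,\mathcal E+\sqrt{s'-s}\,\mathcal E'$, where $\mathcal E'$ is an independent copy of $\mathcal E$. Let $\langle\cdot\rangle$ denote the average under the probability measure proportional to $e^{\sqrt s\,\mathcal E(\pi)}d\pi$. Then
$$f(s')-f(s)=\mathbb E\log\big\langle e^{\sqrt{s'-s}\,\mathcal E'}\big\rangle .$$
Apply Jensen's inequality twice, moving the logarithm inside $\langle\cdot\rangle$ for a lower bound and outside $\mathbb E$ for an upper bound. This gives
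$$0\le f(s')-f(s)\le \tfrac k2(s'-s).$$
So $\eta_N(x)=f(s_N+x)-f(s_N)-kx/2$ is $\frac k2$-Lipschitz. The remaining part of the mean is
$$k(N-k)\log\Big(1+\frac x{s_N}\Big)-\frac{kNx}{s_N}=-\frac{kx^2}{2t}+O(N^{-1/2}).\qquad∎$$

**Lemma 3 (shift identity).** *Let $L$ be a Gibbs ensemble with at least $k+1$ curves. Put $S=L_1+\dots+L_k$ and $G=L_{k+1}-L_k$. For every continuous, piecewise linear $\varphi$ with compact support in the domain of $L$,*
$$\mathbb E\exp\Big(\int(1-e^{-\varphi})\,e^{G}\,dx-\int\varphi'\,dS-\frac k2\int(\varphi')^2\,dx\Big)=1.\tag{6}$$

*Proof.* Take $K=\{1,\dots,k\}$ and an interval $[a,b]$ containing the support of $\varphi$. Write $L+\varphi$ for the result of adding $\varphi$ to the top $k$ curves. The only gap that changes is $G$, which becomes $G-\varphi$. So the random variable in (6) equals
$$\frac{W(L+\varphi)}{W(L)}\,\Gamma(L),\qquad \Gamma(L)=\exp\Big(-\int\varphi'\,dS-\frac k2\int(\varphi')^2\,dx\Big).$$
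By (1), which extends to nonnegative $F$, its conditional expectation is $Z^{-1}\mathbb E^*[W(L^*+\varphi)\Gamma(L^*)]$. By the Cameron–Martin formula for Brownian bridges, this equals $Z^{-1}\mathbb E^*W(L^*)=1$. ∎

By Markov's inequality, the exponent in (6) exceeds $r$ with probability at most $e^{-r}$.

## 4. Construction of the ensemble

Fix $t>0$. To regard $L^N$ as an ensemble on $\mathbb N\times\mathbb R$, replace $(n,x)$ by $(\min(n,N),\max(x,-s_N/2))$. On any fixed compact set this changes nothing once $N$ is large.

**Step 1: increments are tight.** Fix $k$ and consider the processes $S^N_k(\cdot)-S^N_k(0)$. After centring, they are tight by Lemma 1, the fourth moment bound in (5), and Kolmogorov's criterion. Their means are relatively compact by Lemma 2 and the Arzelà–Ascoli theorem. So these processes are tight. Taking differences, the processes $L^N_k(\cdot)-L^N_k(0)$ are tight for every $k$.

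**Step 2: gaps are tight.** Fix $k$, and write $S=S^N_k$ and $G=L^N_{k+1}-L^N_k$. Take $R\ge7t$, and put
$$\varphi(x)=\max(R-|x|,0),\qquad D=\int\varphi'\,dS=2S(0)-S(-R)-S(R).$$
Then $\int(\varphi')^2=2R$. By Lemma 2, $|\mathbb ED-kR^2/t|\le2kR$ for large $N$. By Lemma 1 and (5), $|D-\mathbb ED|\le 2kR$ except with probability at most $2e^{-R}$.

Apply Lemma 3 to $\varphi$ and to $-\varphi$. Except with probability at most $2e^{-R}$,
$$\int(1-e^{-\varphi})e^G\le D+kR+R,\qquad \int(e^{\varphi}-1)e^G\ge D-kR-R .$$
So for large $N$, with probability at least $1-4e^{-R}$,
$$\int(1-e^{-\varphi})e^G\le\frac{kR^2}t+6kR,\qquad \int(e^{\varphi}-1)e^G\ge\frac{kR^2}t-6kR\ge kR.\tag{7}$$

Let $m_N=\max_{|x|\le R}|G(x)-G(0)|$. The weights $1-e^{-\varphi}$ and $e^\varphi-1$ are positive on $(-R,R)$ and vanish elsewhere. So the first bound in (7) gives $G(0)\le m_N+C$, and the second gives $G(0)\ge-m_N-C$, with $C=C(k,R,t)$. The variables $m_N$ are tight by Step 1, and $R$ can be taken arbitrarily large. Hence $G(0)$ is tight as $N\to\infty$.

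**Step 3: the limit.** By (B), $L^N_1(0)$ is tight. By Step 2, so is every $L^N_k(0)$. Together with Step 1, this shows that $(L^N)$ is tight. Let $\mathcal H^t$ be a subsequential limit in law. By (B) and continuity, it satisfies part 1 of the Theorem.

Fix $K$ and $[a,b]$, and let $F$ be bounded and continuous. Write each bridge in $L^*$ as the chord of the original curve plus a bridge from $0$ to $0$. Then $L^*$ depends continuously on $L$. Since $W$ is continuous and $0<W\le1$, dominated convergence shows that $QF$ is bounded and continuous.

The identity $\mathbb EF(L^N)=\mathbb E\,QF(L^N)$, valid for large $N$, therefore passes to the limit:
$$\mathbb EF(\mathcal H^t)=\mathbb E\,QF(\mathcal H^t).$$
Both sides are integrals of $F$ against probability measures, so the identity extends to all bounded measurable $F$. Finally, $QF$ is $\mathcal F_{\rm ext}$-measurable, and $Q(F'F)=F'\,QF$ for bounded $\mathcal F_{\rm ext}$-measurable $F'$. This gives (1) and proves part 2.

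## 5. The normalizing constant

Write $h=\mathcal H^t_1$, $g=\mathcal H^t_2$ and $\hat h(x)=h(x)+x^2/2t$. Fix $a<b$ and $r\ge1$, and put
$$Z=Z^t_{a,b},\qquad \rho=\max(b-a,1),\qquad M=\frac{\rho^2}{8t}+7\sqrt{\rho r}.$$

**Step 1: increments of the top curve.** We claim that, for every compactly supported step function $u$,
$$\int u\,d\hat h\ \text{ has mean zero and is }\Big(\int u^2\Big)\text{-sub-Gaussian.}\tag{8}$$
The variables $\int u\,dL^N_1$ converge in law to $\int u\,dh$. They are bounded in $L^2$ by Lemmas 1 and 2, so their means converge as well. The sub-Gaussian bound then passes to the limit by Fatou's lemma.

In particular, $\hat h(x)-\hat h(y)$ is integrable. By (C), $\hat h(x)$ and $\hat h(y)$ have the same law, so their truncations to $[-m,m]$ have the same mean. The difference of the truncations is dominated by $|\hat h(x)-\hat h(y)|$. Letting $m\to\infty$ gives $\mathbb E[\hat h(x)-\hat h(y)]=0$, which proves (8).

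**Step 2: the top curve does not rise far above its chord.** Let $\ell$ be the chord of $h$ over $[a,b]$. We show that, except with probability at most $2e^{-r}$,
$$h\le\ell+M-\sqrt\rho\quad\text{on }[a,b].\tag{9}$$

For $j\ge0$, divide $[a,b]$ into $2^j$ equal intervals. For each such interval $[y,z]$, consider the midpoint displacement
$$\hat h\big(\tfrac{y+z}2\big)-\tfrac12\big(\hat h(y)+\hat h(z)\big).$$
By (8), it is centred and $(\rho2^{-j-2})$-sub-Gaussian. By (5), the probability that, for some $j$, a displacement at level $j$ exceeds $\sqrt{\rho\,2^{-j-1}(r+2j)}$ is at most $\sum_{j\ge0}2^je^{-r-2j}\le2e^{-r}$.

Off this event, we sum over the successive dyadic interpolations of $\hat h$ and find that $\hat h$ exceeds its chord by at most
$$\sqrt{\rho r}\,\sum_{j\ge0}\sqrt{2^{-j-1}(1+2j)}\le6\sqrt{\rho r}.$$
The parabola $-x^2/2t$ exceeds its chord by at most $\rho^2/8t$. This proves (9).

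**Step 3: raising the endpoints by $M$.** Let $h^*$ be a Brownian bridge on $[a,b]$ from $h(a)$ to $h(b)$. Define
$$J=\int_a^be^{g-h},\qquad J^*=\int_a^be^{g-h^*},\qquad Z_M=\mathbb E^*\exp(-e^{-M}J^*).$$
Thus $Z=\mathbb E^*e^{-J^*}$, and $Z_M$ is the normalizing constant with both endpoints raised by $M$.

By the reflection principle, $h^*\ge\ell-\sqrt\rho$ on $[a,b]$ with probability at least $1-e^{-2}\ge\frac12$. If (9) also holds, then $h^*+M\ge h$, and so $e^{-M}J^*\le J$. Hence, on the event (9),
$$Z_M\ge\tfrac12e^{-J}.\tag{10}$$

**Step 4: one shift bounds both $J$ and $Z_M/Z$.** Let $\varphi$ equal $M$ on $[a,b]$, vanish outside $[a-\rho,b+\rho]$, and be linear on the two remaining intervals. Put
$$Y=\int\varphi'\,dh+\frac12\int(\varphi')^2 .$$
Apply Lemma 3 with $k=1$, and discard the nonnegative part of the first integral that lies outside $[a,b]$. This gives
$$\mathbb E\big[e^{-Y}e^{(1-e^{-M})J}\big]\le1.\tag{11}$$

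Now condition on $\mathcal F_{\rm ext}$ for $\{1\}\times(a,b)$. The variable $Y$ is $\mathcal F_{\rm ext}$-measurable, since $\varphi'=0$ on $(a,b)$. By (1),
$$\mathbb E\big[e^{(1-e^{-M})J}\mid\mathcal F_{\rm ext}\big]=Z^{-1}\,\mathbb E^*\big[e^{(1-e^{-M})J^*}e^{-J^*}\big]=Z_M/Z .$$
So (11) also reads
$$\mathbb E\big[e^{-Y}Z_M/Z\big]\le1.\tag{12}$$

Apply Markov's inequality to (11) and (12), and note that $1-e^{-M}\ge\frac12$. Except with probability at most $2e^{-r}$,
$$J\le2(Y+r),\qquad \log(Z_M/Z)\le Y+r.\tag{13}$$

**Step 5: conclusion.** We have $\int(\varphi')^2=2M^2/\rho$ and $\int\varphi\le2M\rho$. Integrating the parabola by parts gives
$$Y=\int\varphi'\,d\hat h+\frac1t\int\varphi+\frac{M^2}\rho .$$
Put $q=\rho^{3/2}/t+\sqrt r$, so that $M\le7q\sqrt\rho$. By (8) and (5), except with probability at most $e^{-r}$,
$$Y\le 2M\sqrt{r/\rho}+\frac{2M\rho}t+\frac{M^2}\rho=\frac{2Mq}{\sqrt\rho}+\frac{M^2}\rho\le63q^2.\tag{14}$$

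With probability at least $1-5e^{-r}$, the bounds (10), (13) and (14) all hold. Since $1\le r\le q^2$, we then have
$$-\log Z=\log(Z_M/Z)-\log Z_M\le3(Y+r)+\log2\le193q^2\le400\big(\rho^3t^{-2}+r\big).$$
This proves part 3 and completes the proof of the Theorem. ∎

## References

[ACQ] G. Amir, I. Corwin, J. Quastel, *Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions*, Comm. Pure Appl. Math. 64 (2011), 466–537.

[CH] I. Corwin, A. Hammond, *KPZ line ensemble*, Probab. Theory Related Fields 166 (2016), 67–185. arXiv:1312.2600.

[D] E. Dimitrov, *Characterization of $H$-Brownian Gibbsian line ensembles*, arXiv:2103.01186.

[DS] D. Dauvergne, F. Syed, *Bulk heights of the KPZ line ensemble*, arXiv:2602.06876.

[DW] E. Dimitrov, X. Wu, *Tightness of $(H,H^{RW})$-Gibbsian line ensembles*, arXiv:2108.07484.

[GH] S. Ganguly, M. Hegde, *Sharp upper tail behavior of line ensembles via the tangent method*, arXiv:2208.08922.

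[LW] C. H. Lun, J. Warren, *Continuity and strict positivity of the multi-layer extension of the stochastic heat equation*, arXiv:1506.09030.

[N] M. Nica, *Intermediate disorder limits for multi-layer semi-discrete directed polymers*, Electron. J. Probab. 26 (2021). arXiv:1609.00298.

[O] N. O'Connell, *Directed polymers and the quantum Toda lattice*, Ann. Probab. 40 (2012), 437–458.

[OW] N. O'Connell, J. Warren, *A multi-layer extension of the stochastic heat equation*, Comm. Math. Phys. 341 (2016), 1–33.

[P] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.

[W1] X. Wu, *Convergence of the KPZ line ensemble*, arXiv:2106.08051.

[W2] X. Wu, *Brownian regularity for the KPZ line ensemble*, arXiv:2106.08052.

[W3] X. Wu, *Applications of optimal transport to Dyson Brownian motions and beyond*, arXiv:2412.17389.
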